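\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{A short proof of a Carleman estimate for an anisotropic
hyperbolic equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the viscoelasticity model
$$
\pa_t^2u=\sum_{i,j=1}^n\pa_i(a_{ij}(x)\pa_ju)
+\int_0^t\sum_{|\alpha|\le2}b_\alpha(x,t,\eta)\pa_x^\alpha u(x,\eta)\,d\eta+F
$$
and the Carleman estimate found for it by Loreti, Sforza and Yamamoto.
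We give a short proof that quotes no Carleman estimate. One computation
yields the hyperbolic and elliptic inequalities that are needed, the
solution $u$ itself is never cut off, and both parts of the theorem follow
from the same absorption argument. We also show by examples that two
hypotheses of the original statement have to be corrected.
\end{abstract}

\section{Introduction and main result}

Throughout, $\Om$ is a smooth bounded domain of $\R^n$ with outer unit normal
$\nu$, $Q=\Om\times(-T,T)$, and all functions are real-valued. The equation
under study is
\begin{equation}\label{eq}
\pa_t^2u=Au+Ku+F\quad\text{in }Q,\qquad u=0\quad\text{on }\pa\Om\times(-T,T),
\end{equation}
where
$$
Au=\sum_{i,j=1}^n\pa_i(a_{ij}(x)\pa_ju),\qquad
Ku=\int_0^t\sum_{|\alpha|\le2}b_\alpha(x,t,\eta)\pa_x^\alpha u(x,\eta)\,d\eta .
$$
It describes an anisotropic medium whose stress depends on its past
deformation. The coefficients of $A$ satisfy, for some $\mu_0>0$,
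\begin{equation}\label{ell}
a_{ij}=a_{ji}\in C^1(\ov\Om),\qquad
a(x,\xi):=\sum_{i,j=1}^na_{ij}(x)\xi_i\xi_j\ge\mu_0|\xi|^2,
\end{equation}
and $\pa_\nu u=\sum_{i,j}a_{ij}(\pa_ju)\nu_i$ is the conormal derivative.
An index $m\in\{1,2\}$ will distinguish the two parts of the theorem.
In order to differentiate $Ku$ in time $m+1$ times, we suppose that
\begin{equation}\label{ker}
\begin{cases}
\pa_t^jb_\alpha\in L^\infty(\Om\times(-T,T)^2), & j\le m+1,\\
\pa_t^i\big[(\pa_t^jb_\alpha)(x,t,t)\big]\in L^\infty(Q), & i+j\le m.
\end{cases}
\end{equation}

The weight is built from $d(x)=|x-x_0|^2$, where $x_0\notin\ov\Om$. With the
Poisson bracket
$\{f,g\}=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g$,
we impose the pseudo-convexity condition
\begin{equation}\label{pc}
\{a,\{a,d\}\}(x,\xi)\ge8\beta_0\,a(x,\xi),\qquad x\in\ov\Om,\ \xi\in\R^n,
\end{equation}
for some $\beta_0>0$. By \eqref{ell} this is equivalent to condition (1.5) of
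Loreti, Sforza and Yamamoto \cite{LSY}. Fix $\beta\in(0,\beta_0)$ and put
\begin{equation}\label{Gamma}
\Gamma=\{x\in\pa\Om;\ \pa_\nu d(x)\ge0\},\qquad
\psi(x,t)=d(x)-\beta t^2,\qquad \va=e^{\gamma\psi}.
\end{equation}
Finally, fix $\ep\in(0,T/2)$ and a smooth function $\chi:\R\to[0,1]$ equal to
$1$ for $|t|\le T-2\ep$ and to $0$ for $|t|\ge T-\ep$. Let $\delta$ be the
maximum of $\va$ on $\ov Q\cap\{|t|\ge T-2\ep\}$.

\begin{theorem}\label{main}
Let $m\in\{1,2\}$ and assume \eqref{ell}--\eqref{pc}. There are
$\gamma_0,C>0$ and, for every $\gamma\ge\gamma_0$, constants
$s_0(\gamma),C_\gamma>0$ with the following property. Suppose that
$u\in H^2(-T,T;H^2(\Om)\cap H^1_0(\Om))$ solves \eqref{eq} with
$F\in H^{m-1}(-T,T;H^2_0(\Om))$, and let $v=\chi(\pa_t^2u-F)$.
Then, for all $s\ge s_0(\gamma)$,
\begin{align}
&\sum_{j=0}^{m-1}\int_Q\big(s\gamma\va|\nabla_{x,t}\pa_t^jv|^2
+s^3\gamma^3\va^3|\pa_t^jv|^2\big)e^{2s\va}dxdt\notag\\
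&\qquad+\sum_{k=0}^m\sum_{|\alpha|\le2}\int_Q(s\va)^{2-2k/m}
|\pa_x^\alpha\pa_t^ku|^2e^{2s\va}dxdt\notag\\
&\le C\sum_{j=0}^{m-1}\int_Q|A\pa_t^jF|^2e^{2s\va}dxdt
+Cs^2\delta^2e^{2s\delta}\|u\|^2_{H^m(-T,T;H^2(\Om))}\notag\\
&\qquad+Ce^{C_\gamma s}\|\pa_\nu u\|^2_{H^{m+1}(-T,T;L^2(\Gamma))},\label{car}
\end{align}
whenever the last norm is finite.
\end{theorem}

This is Theorem 1.1 of \cite{LSY}, whose numbering we take from the arXiv
version of January 2017. Indeed $\chi\le1$, $\delta\le\max\va$, and $s\va\ge1$
for large $s$. So the case $m=1$ gives their estimates (1.11) and (1.12), and
the case $m=2$ gives their (1.13) and their Lemma 2.4. We ask for less
regularity of $u$ and for no $x$-derivatives of $b_\alpha$, and our $C$ does not
depend on $\gamma$. The applications in \cite{LSY} to observability and to an
inverse source problem are not treated again here.

Two of our hypotheses differ from the printed ones, because with the printed
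ones the theorem is false.
\begin{itemize}
\item In \cite{LSY}, $\Gamma$ is defined by $(x-x_0)\cdot\nu\ge0$. This agrees
with \eqref{Gamma} when $A$ is isotropic. In general the conormal derivative
has to be used; see Example \ref{ex1}.
\item Condition (1.3) of \cite{LSY} gives no derivative along the diagonal
$\eta=t$, and only two $t$-derivatives when $|\alpha|\le1$. The proof there
nevertheless differentiates $Ku$ in time $m+1$ times, in (2.6), (2.9) and
(2.21). Our \eqref{ker} states what this operation uses. Example \ref{ex2}
shows that the printed condition is insufficient for either part.
\end{itemize}

For isotropic equations with memory, Carleman estimates are due to Cavaterra,
Lorenzi and Yamamoto \cite{CLY}. For the Lam\'e system see de Buhan and Osses
\cite{dBO} and Imanuvilov and Yamamoto \cite{IY}, and for an exponential kernel
see Diao and Durdiev \cite{DD}. We know of no proof of the anisotropic estimate
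other than that of \cite{LSY}. From that paper we keep the unknown $v$ and the
idea of coupling a hyperbolic estimate for $v$ with elliptic estimates for $u$
through the large parameter $\gamma$. The proof becomes shorter for three
reasons.
\begin{enumerate}
\item In \cite{LSY} the elliptic estimate is applied to $\chi\pa_t^ku$. This
requires a Volterra inequality with cut-off, and derivatives of $\chi$ have to
be followed through every step. We apply it to $\pa_t^ku$, and only at times
when $\chi=1$. At all other times $\va\le\delta$, so the remainder in
\eqref{car} already covers $u$.
\item With the powers $(s\va)^{2-2k/m}$, the elliptic estimates form a
triangular system. The separate argument of \cite{LSY} for $m=2$, which uses
$\pa_tu(\cdot,0)=0$, is then unnecessary.
\item The hyperbolic and elliptic estimates are quoted in \cite{LSY}, and the
second is extended to other powers of $s\va$ in an appendix. Here all of them
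come from one identity.
\end{enumerate}

The auxiliary inequalities themselves are known. Lemma \ref{L1} is proved by
the classical conjugation method (H\"ormander \cite{H}). For estimates with two
parameters see Eller and Isakov \cite{EI} and Bellassoued and Yamamoto
\cite{BY}, and for the treatment of several types of operators by one identity
see Fu, L\"u and Zhang \cite{FLZ}. Lemma \ref{L2} is a form of the integral
inequality of Bukhgeim and Klibanov \cite{BK}, \cite{K}. Smallness of the
weight was used in place of a cut-off, for equations without memory, by Huang,
Imanuvilov and Yamamoto \cite{HIY}. Apart from basic facts on Sobolev spaces,
the only result we use without proof is the a priori estimate
\begin{equation}\label{H2}
\|y\|_{H^2(\Om)}\le C\|Ay\|_{L^2(\Om)},\qquad y\in H^2(\Om)\cap H^1_0(\Om),
\end{equation}
which holds under \eqref{ell} (\cite{GT}, Theorem 8.12, together with the
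Poincar\'e inequality).

Section 2 contains the whole proof of Theorem \ref{main}. Section 3, which the
proof does not use, contains the two examples.

\section{Proof of Theorem \ref{main}}

Write
$$
\rho=s\va,\qquad\sigma=\gamma\rho,\qquad
\|f\|^2=\int_Qf^2e^{2\rho}dxdt .
$$
We take $\gamma\ge1$ and $s\ge s_0(\gamma):=\gamma^2/\min_{\ov Q}\va$, so that
$\rho\ge1$ and $\sigma\ge\gamma^3$. The positive constants $c,C$ are independent
of $s$ and $\gamma$, while $C_\gamma$ may depend on $\gamma$. There are four
steps.

\medskip\noindent{\bf First Step.} We begin with the operators without memory.

\begin{lemma}\label{L1}
The following estimates hold for all sufficiently large $\gamma$.

{\rm(i)} If $y\in H^2(Q)$ vanishes on $\pa\Om\times(-T,T)$ and near $t=\pm T$,
then
$$
\|\sigma^{1/2}\nabla_{x,t}y\|^2+\|\sigma^{3/2}y\|^2
\le C\|(\pa_t^2-A)y\|^2+e^{C_\gamma s}\|\pa_\nu y\|^2_{L^2(\Gamma\times(-T,T))}.
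$$

{\rm(ii)} If $0\le p\le1$ and $y\in H^2(\Om)\cap H^1_0(\Om)$, then for each
$t\in(-T,T)$
$$
\int_\Om\rho^{2p}\sum_{|\alpha|\le2}|\pa_x^\alpha y|^2e^{2\rho}dx
\le C\int_\Om\rho^{2p+1}|Ay|^2e^{2\rho}dx
+e^{C_\gamma s}\|\pa_\nu y\|^2_{L^2(\Gamma)}.
$$
\end{lemma}

\begin{proof}
In case (i) let $G=Q$, $P=A-\pa_t^2$ and $q=0$. In case (ii) let $G=\Om$,
$P=A$ and $q=p+\frac12$. The symbols $\nabla$ and $\dv$ refer to all variables
of $G$. Write $P=\sum\pa_i(g^{ij}\pa_j)$ and
$\la\xi,\zeta\ra=\sum g^{ij}\xi_i\zeta_j$. Introduce the $C^1$ vector field $X$
with components $X^i=\sum_jg^{ij}\pa_j\psi$, and set
$$
h=X\psi=\la\nabla\psi,\nabla\psi\ra,\qquad
H(\xi)=2\sum_k\xi_k\la\xi,\nabla X^k\ra-\sum_{i,j}(Xg^{ij})\xi_i\xi_j .
$$
Direct differentiation gives $Xh=H(\nabla\psi)$ and
$H=\frac12\{g,\{g,\psi\}\}$, where $g=\la\xi,\xi\ra$.

Put $W=\rho^qe^\rho$ and $z=Wy$. Let $\omega\in C^1(\ov G)$, to be chosen
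below, satisfy $|\omega|+|\nabla\omega|\le C\gamma$. Since
$\nabla W=(\sigma+q\gamma)W\nabla\psi$ and
$\nabla\sigma=\gamma\sigma\nabla\psi$, we have $WPy=S-M+R$ with
$$
S=Pz+\sigma^2hz,\qquad M=\sigma(2Xz+\omega z),\qquad
|R|\le C\gamma(|\nabla z|+\sigma|z|).
$$
Integration by parts gives the three terms of $-\int_GSM$:
\begin{align*}
-\int_G2\sigma(Xz)Pz&=\int_G\sigma\big[2\gamma(Xz)^2+H(\nabla z)
-(\gamma h+\dv X)\la\nabla z,\nabla z\ra\big]-B,\\
-\int_G\sigma\omega zPz&=\int_G\big[\sigma\omega\la\nabla z,\nabla z\ra
+z\la\nabla z,\nabla(\sigma\omega)\ra\big],\\
-\int_G\sigma^2hzM&=\int_G\sigma^3\big[3\gamma h^2+Xh+h\dv X-\omega h\big]z^2 .
\end{align*}
The first line is Rellich's identity, that is, the divergence theorem for the
field $\sigma\big(2(Xz)(g^{ij})\nabla z-\la\nabla z,\nabla z\ra X\big)$. On
$\pa\Om$ the gradient of $z$ is parallel to $\nu$, so the boundary term $B$ is
the integral of
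$$
\sigma(X\cdot\nu)\la\nabla z,\nabla z\ra
=\sigma W^2(\pa_\nu d)\,|\pa_\nu y|^2/a(x,\nu)
$$
over $\pa\Om\times(-T,T)$ in case (i), and over $\pa\Om$ in case (ii). The
integrand is nonpositive off $\Gamma$. Hence $B$ is bounded above by the
boundary term in the lemma.

Let $e=\sigma|\nabla z|^2+\sigma^3z^2$ and $\lambda=\omega-\gamma h-\dv X$.
We have
$$
-SM\le\tfrac12(S-M)^2\le|WPy|^2+R^2,\qquad
R^2+|z\la\nabla z,\nabla(\sigma\omega)\ra|
\le\frac{C\gamma^2}{\sigma}e\le\frac C\gamma e .
$$
Adding the three lines and dropping $2\gamma\sigma(Xz)^2\ge0$, we get
\begin{multline}\label{id}
\int_G\Big(\sigma\big[H(\nabla z)+\lambda\la\nabla z,\nabla z\ra\big]
+\sigma^3\big[2\gamma h^2+H(\nabla\psi)-\lambda h\big]z^2\Big)\\
\le\int_G|WPy|^2+\frac C\gamma\int_Ge+B .
\end{multline}
It remains to choose $\omega$. To return from $z$ to $y$ we use
$W|\nabla y|\le|\nabla z|+C\sigma|z|$.

(i) Since $\dv X$ is continuous, there is a polynomial $\omega_0$ with
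$-4\beta_0<\omega_0-\dv X<-4\beta$ on $\ov Q$. Take
$\omega=\gamma h+\omega_0$, so that $\lambda=\omega_0-\dv X$. For
$\xi=(\xi',\xi_0)$, with $\xi_0$ dual to $t$, we have
$H(\xi)=\frac12\{a,\{a,d\}\}(x,\xi')-4\beta\xi_0^2$. Thus \eqref{pc} gives
$$
H(\xi)+\lambda\la\xi,\xi\ra
\ge(4\beta_0+\lambda)a(x,\xi')-(4\beta+\lambda)\xi_0^2\ge c|\xi|^2 .
$$
Taking $\xi=\nabla\psi$, we see that the second bracket in \eqref{id} is at
least
$$
c|\nabla\psi|^2+2\gamma h^2-2\lambda h\ge c|\nabla d|^2-\lambda^2/(2\gamma).
$$
As $\nabla d\ne0$ on $\ov\Om$, the left-hand side of \eqref{id} is at least
$c\int_Ge$ for large $\gamma$, and (i) follows.

(ii) Now $h=a(x,\nabla d)\ge c$. Take $\omega=2\gamma h$, so that
$\lambda=\gamma h-\dv X$. The two brackets in \eqref{id} are at least
$(c\gamma-C)|\nabla z|^2$ and $\gamma h^2-C$. So the left-hand side is at least
$c\gamma\int_Ge$ for large $\gamma$. With $V=\rho^pe^\rho$ we have
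$\gamma W^2=\sigma V^2$, and therefore
$$
\int_\Om V^2(\sigma^2|\nabla y|^2+\sigma^4y^2)\,dx
\le C\int_\Om\rho V^2|Ay|^2dx+e^{C_\gamma s}\|\pa_\nu y\|^2_{L^2(\Gamma)} .
$$
Since $|\nabla V|\le C\sigma V$ and $|\nabla^2V|\le C\sigma^2V$, estimate
\eqref{H2} applied to $Vy$ bounds the left-hand side of (ii) by
$C\int_\Om V^2(|Ay|^2+\sigma^2|\nabla y|^2+\sigma^4y^2)\,dx$. This proves (ii).
\end{proof}

\noindent{\bf Second Step.} An integration in time gains a factor
$(\gamma\rho)^{-1/2}$. Set $If(x,t)=\big|\int_0^tf(x,\eta)\,d\eta\big|$.

\begin{lemma}\label{L2}
For $f\in L^2(Q)$ we have
$\|\rho^{3/2}If\|^2\le(4\beta\gamma)^{-1}\|\rho f\|^2$.
\end{lemma}

\begin{proof}
Fix $x$. By symmetry it is enough to consider $t>0$. The Cauchy--Schwarz
inequality and Fubini's theorem give
$$
\int_0^T\rho^3e^{2\rho}(If)^2dt
\le\int_0^Tf(\eta)^2\Big(\int_\eta^Tt\rho^3e^{2\rho}dt\Big)d\eta .
$$
As $\pa_t\rho=-2\beta\gamma t\rho$, the inner integral equals
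$(2\beta\gamma)^{-1}\int_{\rho(T)}^{\rho(\eta)}r^2e^{2r}dr$. This is at most
$(4\beta\gamma)^{-1}\rho(\eta)^2e^{2\rho(\eta)}$.
\end{proof}

\noindent{\bf Third Step.} We estimate $v$ in terms of $u$. Put
$$
U_k=\Big(\sum_{|\alpha|\le2}|\pa_x^\alpha\pa_t^ku|^2\Big)^{1/2},\qquad
N_k=\|\rho^{1-k/m}U_k\|^2,\qquad N=\sum_{k=0}^mN_k .
$$
Let $Y$ be the first line of \eqref{car}, and let $D$ be the right-hand side of
\eqref{car} with $C=1$ and with $C_\gamma$ from Lemma \ref{L1}. The claim is
that $Y+N\le CD$.

The kernels enter only through the following consequence of \eqref{ker} and
Leibniz's rule:
\begin{equation}\label{K}
|\pa_t^jKu|\le C\Big(IU_0+\sum_{k<j}U_k\Big),\qquad0\le j\le m+1 .
\end{equation}
By \eqref{eq}, the function $w=\pa_t^2u-F$ equals $Au+Ku$. The first expression
puts $w$ in $L^2(-T,T;H^2(\Om)\cap H^1_0(\Om))$, and the second puts it in
$H^2(-T,T;L^2(\Om))$. Hence $v=\chi w\in H^2(Q)$. Computing $Aw$ from the first
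expression and $\pa_t^2w$ from the second, we find
$$
(\pa_t^2-A)v=\chi(AF+\pa_t^2Ku)+2\chi'\pa_tw+\chi''w .
$$
In view of $w=Au+Ku$ and \eqref{K}, it follows that for $j\le m-1$
$$
|(\pa_t^2-A)\pa_t^jv|\le C\Big(\sum_{i=0}^{m-1}|A\pa_t^iF|+IU_0
+\sum_{k=0}^mU_k\Big)\quad\text{in }Q .
$$
Moreover $\pa_\nu v=\chi\pa_t^2\pa_\nu u$, because $\pa_\nu F=0$. We apply
Lemma \ref{L1}(i) to $\pa_t^jv$. (For $j=1$, apply it to a mollification of
$\pa_tv$ in $t$ and pass to the limit. Mollification in $t$ commutes with
$\pa_t^2-A$ and with $\pa_\nu$.) By Lemma \ref{L2} and $\rho\ge1$ we obtain
\begin{equation}\label{Y}
Y\le C(N+D).
\end{equation}

\noindent{\bf Fourth Step.} We estimate $u$ in terms of $v$. Let $0\le k\le m$.
For $|t|<T-2\ep$ we have $\chi=1$, and so
$$
A\pa_t^ku=\pa_t^kv-\pa_t^kKu .
$$
Apply Lemma \ref{L1}(ii) to $\pa_t^ku(\cdot,t)$ with $p=1-k/m$, and integrate
over these $t$. On the rest of $Q$ we have $1\le\rho\le s\delta$, so that region
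contributes at most $s^2\delta^2e^{2s\delta}\|u\|^2_{H^m(-T,T;H^2(\Om))}\le D$
to $N_k$. By \eqref{K},
$$
N_k\le C\Big(\|\rho^{3/2-k/m}\pa_t^kv\|^2+\|\rho^{3/2}IU_0\|^2
+\sum_{l<k}\|\rho^{3/2-k/m}U_l\|^2+D\Big).
$$
The first term in parentheses is at most $\gamma^{-3}Y$ if $k<m$, and at most
$\gamma^{-1}Y$ if $k=m$. The second is at most $C\gamma^{-1}N$ by
Lemma \ref{L2}. The third is at most $\sum_{l<k}N_l$, because $l<k$ and $m\le2$
imply $\frac32-\frac km\le1-\frac lm$. Induction on $k$, followed by \eqref{Y},
gives
$$
N\le\frac C\gamma(Y+N)+CD\le\frac C\gamma N+CD .
$$
Since $N$ is finite, $N\le CD$ for large $\gamma$. Then $Y\le CD$ by \eqref{Y},
and Theorem \ref{main} is proved. \qed

\section{Two examples concerning the hypotheses}

Take $T$ so large that $\delta<1$, and fix $\theta\in C_0^\infty(-2,2)$ with
$\theta=1$ on $[-1,1]$. Each example consists of smooth solutions $u$ that
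depend on a frequency $k\to\infty$, vanish near the observed boundary, and have
$F=\pa_\nu F=0$ on $\pa\Om$. There will be an open set $O\subset Q\cap\{\chi=1\}$,
a set $E\subset\ov Q$ and an exponent $\ell$, all independent of $k$, such that
\begin{itemize}
\item $\inf_O\psi>\max\{\sup_E\psi,0\}$;
\item $\|U_m\|_{L^2(O)}\ge ck^\ell$ for large $k$, and
$\|u\|_{H^m(-T,T;H^2(\Om))}\le Ck^\ell$;
\item $\sum_{j<m}|A\pa_t^jF|$ is at most $Ck^\ell$ on $E$, and at most
$Ck^{\ell-1}$ elsewhere.
\end{itemize}
Divide (1.12) of \cite{LSY} if $m=1$, or (1.13) if $m=2$, by $k^{2\ell}$ and let
$k\to\infty$. The result is
$$
e^{2s\inf_O\va}\le C_1\big(e^{2s\sup_E\va}+s^2e^{2s\delta}\big)
$$
with $C_1$ independent of $s$, which is false for large $s$. So, whatever
$\gamma$, $C$ and $s_0$ are, the estimate fails for some $s>s_0$ and some $k$.

\begin{example}[the observed boundary]\label{ex1}
Let $n=2$, $K=0$, $A=\pa_1^2+(\pa_1+\pa_2)^2$ and $x_0=(-2,1)$. Then \eqref{pc}
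holds, since the coefficients are constant. Let $\Om\subset\{x_2<0\}$ coincide
with this half-plane near the origin. There $(x-x_0)\cdot\nu=-1$, so this piece
of the boundary is not observed in \cite{LSY}. In the coordinates
$y=(x_1-x_2,x_2)$ we have $A=\Delta_y$, $\pa_\nu=\pa_{y_2}$ on the flat piece,
and
$$
\psi=5+4y_1+2y_2+O(|y|^2+t^2).
$$
For small $r>0$ put $\zeta(y_1)=\theta(y_1/r)$, $g(t)=\theta(t/(8r))$,
$f(\tau)=\theta(\tau/r)\sin k\tau$, and
$$
V=f(t-y_2)-f(t+y_2),\qquad
u_1=\tfrac13\zeta''(y_1)f'(t)\,y_2^3\,\theta(ky_2),\qquad u=\zeta gV+u_1 .
$$
Then $u=0$ on $\pa\Om$, and $u$ solves \eqref{eq} with
$$
F=\zeta(g''V+2g'\pa_tV)-\zeta''gV+(\pa_t^2-\Delta_y)u_1 .
$$
In $\ov Q$, the first term is supported in
$$
E=\{|y_1|\le2r,\ -18r\le y_2\le-6r,\ |t|\le16r\},
$$
where $\psi\le5-4r+O(r^2)$. Near $y_2=0$ the other two terms are
$\pm2\zeta''f'(t)y_2+O(y_2^3)$, with opposite signs. Hence $F=\pa_\nu F=0$ on
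$\pa\Om$. The derivatives of $u_1$ of order $j$ are $O(k^{j-2})$, and
$u=-2\cos kt\,\sin ky_2$ near the origin. So the three properties hold with
$\ell=m+2$, if $O$ is the part of $Q$ in a sufficiently small ball about the
origin.
\end{example}

\begin{example}[the kernel]\label{ex2}
Let $n=1$, $A=\pa_x^2$, $\Om=(1,2)$ and $x_0=0$, and let $b_0$ be the only
nonzero kernel. Condition (1.3) of \cite{LSY} then says that $\pa_t^jb_0$ is
bounded for $j\le2$.

Take an open interval $J\subset\Om$, a point $\xi\in J$ and a small $r>0$.
Choose $u_0\in C_0^\infty(J\times(-T,T))$ equal to $1$ on
$[\xi-5r,\xi]\times[0,4r]$, and $g\in C_0^\infty(r,4r)$ equal to $1$ on
$[2r,3r]$. For a small $\kappa>0$ put
$$
V=\kappa k^{-m-1}\theta\big(8(x+t-\xi)/r\big)\sin k(x+t),\qquad u=u_0+g(t)V .
$$
Then $(\pa_t^2-A)(gV)=g''V+2g'\pa_tV=G_1+G_2$, where $G_1$ is supported in
$r\le t\le2r$ and $G_2$ in $E=\{3r\le t\le4r,\ |x+t-\xi|\le r/4\}$. Their
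derivatives of order $j$ are $O(\kappa k^{j-m})$. Define
$$
b_0(x,t,\eta)=\frac{\pa_tG_1(x,\eta)}{u(x,\eta)}\quad(m=1),\qquad
b_0(x,t,\eta)=\frac{G_1(x,t)}{\int_0^tu(x,\tau)\,d\tau}\quad(m=2),
$$
with $b_0=0$ where the numerator vanishes. If $\kappa$ is small, then
$|\pa_t^jb_0|\le1$ for $j\le2$ and all $k\ge1$. In both cases $Ku=G_1$, so $u$
solves \eqref{eq} with $F=(\pa_t^2-A)u_0+G_2$. The three properties hold with
$\ell=1$, if $O$ is a small neighbourhood of $(\xi-5r/2,\,5r/2)$.

So far the kernel depends on $k$. To obtain a single kernel, assign disjoint
intervals $J$ to the pairs $(\gamma,L)$ of positive integers. On each interval
choose $k$ so that the estimate fails for this $\gamma$, for $C=L$ and for some
$s>L$, and then add all the kernels. Since $K$ acts at each $x$ separately,
every chosen $u$ is still a solution. The sum satisfies (1.3) of \cite{LSY},
but for no integer $\gamma$ does the estimate hold with any $C$ and $s_0$.
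\end{example}

\end{document}
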